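\documentclass[letterpaper]{article}
\usepackage{fullpage}
\usepackage[round]{natbib}
\usepackage{amsmath,amsthm,amssymb,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\EV}{\mathbb E}
\newcommand{\SW}{\mathcal{SW}}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\DEF}{\mathit{DEF}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Online Coalition Formation with Non-Negative Total Weight:\\ Random Arrival Loses Only a Constant Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In online coalition formation, $n$ agents with pairwise utilities arrive one at a time and must be placed into coalitions irrevocably.
For additively separable hedonic games, the best published competitive ratio for social welfare is $\Omega(1/n)$, both under random arrival and under free dissolution.
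We study games whose utilities have a non-negative sum and are otherwise arbitrary.

First, we give a randomized $\frac1{18}$-competitive algorithm under random arrival with known $n$.
Second, we turn every offline $\alpha$-approximation algorithm for these games into an $\Omega(1/\alpha)$-competitive algorithm under random arrival, with polynomial overhead and without knowledge of $n$.
This yields a constant ratio for unknown $n$ and a ratio of $\Omega(1/\log n)$ in polynomial time.
Third, we show that under adversarial arrival with free dissolution the optimal ratio on these games is $\Theta(1/n)$, even with randomization.

The first result follows from a general theorem: if the variables of any multilinear polynomial arrive in random order, they can be assigned signs online so that the expected value is at least the maximum of the polynomial over $[-\frac13,\frac13]^n$.
The theorem also gives random-order ratios of $\frac59$ for Max-Cut and of more than $\frac34$ for Max-SAT.
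\end{abstract}

\section{Introduction}

Hedonic games model the division of a population into groups when each agent cares only about the members of her own group \citep{DG80}.
In an additively separable hedonic game, each pair of agents has a weight, which may be positive or negative, and an agent's utility is her total weight to the other members of her coalition \citep{BJ02}.
\citet{FMM21} introduced the online problem, in which each agent has to be placed when she arrives and the aim is to maximize social welfare.

\citet{BR23} showed that a competitive ratio of $\Theta(1/n)$ can be achieved for arbitrary weights in two models.
In one, the agents arrive in random order.
In the other, the order is adversarial, but the algorithm may dissolve coalitions.
A ratio of this order is what a maximum weight matching guarantees, so it certifies no benefit from forming large coalitions.
Bullinger and Romen asked for conditions under which it can be beaten.
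They pointed in particular to games whose weights have a non-negative sum, that is, games in which agents do not dislike each other on average.
Offline, these games admit an $O(\log n)$-approximation in polynomial time \citep{BCS25}, whereas approximating general games within $n^{1-\epsilon}$ is NP-hard \citep{FKV22}.

We determine the optimal competitive ratio of randomized algorithms on this class, up to constant factors, in both models.
Under random arrival, it is \emph{constant}.
For known $n$, a simple algorithm is $\frac1{18}$-competitive (Corollary~\ref{cor:ashg}).
This algorithm solves an offline problem exactly.
We therefore also give a reduction that works with any offline approximation algorithm, loses a constant factor, and does not need to know $n$ (Theorem~\ref{thm:reduction}).
Hence, the best polynomial-time online ratio equals the best polynomial-time offline ratio up to a constant, whatever the latter turns out to be.
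In particular, the polynomial-time guarantee improves from $\Omega(1/n)$ to $\Omega(1/\log n)$.
Under free dissolution, the optimal ratio remains $\Theta(1/n)$, even for weights in $\{-1,0,1\}$ (Theorem~\ref{thm:diss}).
Thus, the two models are separated by a linear factor.

The natural approach under random arrival is to compute a good solution for the early agents and let the late agents imitate it.
The difficulty is that this solution is tailored to agents who have already been placed.
It may say little about the others, and positive and negative weights may cancel so precisely that small estimation errors destroy all welfare.
We proceed differently.
We split the early agents into two coalitions at random and then search for a subset of them that happens to be split well.
We pretend that only this subset has arrived.
The remaining early agents are disclosed one at a time, interleaved with the late agents, who are placed greedily.
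An exchange argument shows that the greedy gains pay for the disclosures.
At the end, nothing is hidden, and in expectation the value of the lucky subset has been preserved.

This argument applies to every function on the hypercube (Theorem~\ref{thm:main}), which has consequences beyond coalition formation.
We obtain a $\frac59$-competitive algorithm for Max-Cut under random vertex arrival, where the greedy algorithm does not beat $\frac12$ \citep{CST10}.
We also beat $\frac34$ for Max-SAT under random variable arrival.
For a known number of variables and unrestricted running time, this answers a question of \citet{Lal26}.

\section{Related Work}

We first discuss hedonic games and then online algorithms, including the sources of the techniques that we use.

\subsection{Welfare Maximization in Hedonic Games}

Maximizing welfare in additively separable hedonic games is NP-hard \citep{ABS13}, and the inapproximability result of \citet{FKV22} persists for weights in $\{-1,0,1\}$ \citep{BCS25}.
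For non-negative total weight, \citet{BCS25} reduce the problem to maximizing a quadratic form over the hypercube and apply the algorithm of \citet{CW04}.
We use their reduction in Section~\ref{sec:labels}.

Online, \citet{FMM21} determine the optimal deterministic ratio under adversarial arrival, which depends on the range of the weights.
Besides their two algorithms, \citet{BR23} prove an upper bound of $12/n$ for deterministic algorithms under free dissolution, using exponentially growing weights.
They raise the question of whether randomization helps.
Constant ratios under random arrival are known for weighted matching \citep{KRTV13,EFGT22} and for fractional hedonic games \citep{BRS25}.
In the latter games, a matching approximates the optimum within a constant, which is not the case in ours.

\subsection{Online Algorithms}

Closest to our algorithms is the work of \citet{MS08}.
They show that exhaustive search on a sample, followed by greedy placement in random order, gives an approximation scheme for dense Max-Cut.
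Its additive error of $\epsilon n^2$ can be much larger than the optimum of a sparse or signed instance.
\citet{CST10} show that random order does not improve the ratio of greedy for Max-Cut on general graphs.
For Max-SAT, the ratio $\frac34$ is achievable in any order \citep{PSWZ17} and is optimal under adversarial arrival \citep{Lal26}.

Our exchange argument uses that deleting an element outside an optimal solution leaves that solution optimal.
This property also underlies the sampling lemma of \citet{GW01}.
Our reduction uses symmetrization and contraction \citep{LT91} in the presence of a negative offset, as in \citet{LRS15}.
Assigning some variables at random and letting others respond is a standard way to gain over a random assignment \citep[see, e.g.,][]{HV04}.
Epochs of doubling length are used by \citet{BR23}.
We need an additional argument for the last epoch, because an interrupted run of our algorithm can have negative value.

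\section{Preliminaries}

We write $[k]=\{1,\dots,k\}$ and set $\sgn(0)=1$.
A vector indexed by a subset of the agents is extended by zeros, and $e_i$ is the unit vector of agent $i$.

\subsection{Additively Separable Hedonic Games}

A \emph{game} $G=(N,w)$ consists of a set $N$ of $n$ agents and symmetric rational weights $w(i,j)$ with $w(i,i)=0$.
Symmetry is without loss of generality for social welfare.
The subgame induced by $U\subseteq N$ is $G[U]$.
The \emph{social welfare} of a coalition $C\subseteq N$ is $\SW(C)=\sum_{i\in C}\sum_{j\in C}w(i,j)$, and that of a partition $\pi$ of $N$ is $\SW(\pi)=\sum_{C\in\pi}\SW(C)$.
Let $\OPT(G)=\max_\pi\SW(\pi)$.
The \emph{total weight} of $G$ is
\[
W(G)=\sum_{\{i,j\}\subseteq N}w(i,j).
\]
We are interested in games with $W(G)\ge0$.
Their subgames may have negative total weight.

\subsection{Online Coalition Formation and Competitive Analysis}

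An arriving agent reveals her weights to all earlier agents.
The algorithm must add her to an existing coalition or open a new one.
Under \emph{free dissolution}, it may first break one coalition into singletons.
Under \emph{random arrival}, the order is uniformly random and there is no dissolution.

An algorithm is \emph{$c$-competitive} on a class of games if its output $\pi$ satisfies $\EV[\SW(\pi)]\ge c\,\OPT(G)$ for every game $G$ in the class.
Under random arrival, the expectation is over the order and the algorithm's coins.
Under free dissolution, it is over the coins, and the inequality must hold for every fixed order.
Running time is unrestricted unless stated otherwise.

\section{Labeling Algorithms as Coalition Formation Algorithms}\label{sec:labels}

Our algorithms form at most two coalitions.
For $x\in\mathbb R^N$ and $i\in N$, define
\[
f(x)=\sum_{\{i,j\}\subseteq N}w(i,j)\,x_ix_j,\qquad
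h_i(x)=\sum_{j\in N}w(i,j)\,x_j,\qquad
Q(G)=\max_{x\in\{-1,1\}^N}f(x).
\]
Then $f(x+\lambda e_i)=f(x)+\lambda h_i(x)$.
To \emph{round} a vector $x\in[-1,1]^N$ means to replace its entries by independent signs with means $x_i$.
Rounding preserves the value of every multilinear polynomial in expectation.
In particular, $Q(G)\ge f(0)=0$.

A \emph{labeling algorithm} irrevocably gives each arriving agent $i$ a label $x_i\in[-1,1]$.
It induces a coalition formation algorithm: round each label with fresh coins, which the labeling algorithm does not see, and group the agents by sign.
The next lemma is essentially due to \citet{CW04} and \citet{BCS25}.

\begin{lemma}\label{lem:labels}
If a labeling algorithm achieves $\EV[f(x)]\ge c\,Q(G)$ with $c\ge0$, then the induced partition satisfies $\EV[\SW(\pi)]\ge W(G)+\frac c2\OPT(G)$.
\end{lemma}

\begin{proof}
The partition given by a sign vector $x$ has welfare $\sum_{\{i,j\}}w(i,j)(1+x_ix_j)=W(G)+f(x)$.
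Conversely, if each coalition of a partition $\pi'$ receives an independent uniform sign, then the expected value of $f$ is $\frac12\SW(\pi')$.
Hence, $Q(G)\ge\frac12\OPT(G)$.
\end{proof}

For $\alpha\ge1$, an \emph{$\alpha$-oracle} for $G$ is an offline algorithm that, given any subgame $G[U]$, returns $x\in\{-1,1\}^U$ with $\EV[f(x)]\ge Q(G[U])/\alpha$.

\begin{lemma}\label{lem:oracle}
An algorithm that approximates welfare within $\alpha$, in expectation, on all games with at most $n$ agents and non-negative total weight yields a $2\alpha$-oracle for every game with $n$ agents, with polynomial overhead.
\end{lemma}

\begin{proof}
Given $G[U]$, choose signs $s_i$ one after another so that $f$ never decreases.
The game $G'$ on $U$ with weights $s_is_jw(i,j)$ has $W(G')=f(s)\ge0$.
Thus, $\OPT(G')\ge W(G')+Q(G')\ge Q(G[U])$.
Compute an approximate partition $\pi$ for $G'$, give its coalitions independent uniform signs, and multiply the sign of agent $i$ by $s_i$.
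The expected value of $f$ is $\frac12\EV[\SW(\pi)]\ge Q(G[U])/(2\alpha)$, where welfare is measured in $G'$.
\end{proof}

\section{Random Arrival Model}

We first assume that $n$ is known and ignore running time.
Then we remove both assumptions.

\subsection{A Constant-Competitive Algorithm}

Let $F$ be any multilinear polynomial in variables $z_1,\dots,z_n$.
We begin with a random process and later show how to execute it online.

\begin{definition}[Deferral process]
Draw $s_1,\dots,s_n$ independently and uniformly from $\{-1,1,*\}$.
Let $S=\{i\colon s_i\ne*\}$.
For $T\subseteq S$, let $s_T$ be the vector that agrees with $s$ on $T$ and is zero elsewhere.
The \emph{seed} $K$ is the set $T\subseteq S$ that maximizes $F(s_T)$, with ties broken by a fixed order on the subsets of $[n]$.
Start with $z=s_K$ and, for $i=1,\dots,n$, do the following.
\begin{itemize}
\item If $i\in K$, do nothing.
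\item If $i\in S\setminus K$, set $z_i=s_i$.
\item If $s_i=*$, set $z_i=\sgn(\partial_iF(z))$.
\end{itemize}
\end{definition}

The final vector agrees with $s$ on all of $S$, whichever seed is chosen.
This is what will make the process executable online.

\begin{lemma}\label{lem:deferral}
The final vector $z$ of the deferral process satisfies $\EV[F(z)]\ge\max_{y\in[-1/3,1/3]^n}F(y)$.
\end{lemma}

\begin{proof}
By multilinearity, the maximum is attained at $x/3$ for some $x\in\{-1,1\}^n$.
Let $T=\{i\colon s_i=x_i\}$.
The entries of $s_T$ are independent with means $x_i/3$, so
\[
\EV[F(s_K)]\ge\EV[F(s_T)]=F(x/3).
\]

It remains to show that no step decreases $F$ in expectation.
Fix $i$ and all $s_j$ with $j\ne i$.
First suppose that $s_i=*$.
Let $K_*$ be the seed in this case, let $\hat z$ be the vector just before step $i$, and let $d=\partial_iF(\hat z)$.
Since $\hat z_i=0$, step $i$ increases $F$ by $|d|$.

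Now suppose that $s_i=\sigma\in\{-1,1\}$.
If $i\in K$, then step $i$ changes nothing.
If $i\notin K$, then $K$ is also the best subset of $S\setminus\{i\}$, and so $K=K_*$.
The steps before $i$ depend only on $s_K$ and $s_1,\dots,s_{i-1}$.
Hence, the vector before step $i$ is again $\hat z$, and the step changes $F$ by $\sigma d$.

At most one of $d$ and $-d$ is negative.
The changes for the three equally likely values of $s_i$ therefore sum to at least $|d|-|d|=0$.
\end{proof}

\begin{definition}[Deferral algorithm]
The \emph{deferral algorithm} ($\DEF$) draws $s_1,\dots,s_n$ in advance.
It identifies the first $|S|$ arrivals with the indices in $S$, in increasing order, and gives them the labels $s_i$.
It then computes the seed.
It identifies the remaining arrivals with the indices outside $S$, in increasing order.
When index $i\notin S$ arrives, it continues the deferral process through step $i$ and assigns the label $z_i$.
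\end{definition}

\begin{theorem}\label{thm:main}
Suppose that the $n$ variables of a multilinear polynomial $F$ arrive in random order, that $n$ is known, and that each coefficient is revealed no later than the last variable of its monomial.
Then $\DEF$ computes $x\in\{-1,1\}^n$ online with
\[
\EV[F(x)]\ \ge\ \max_{y\in[-1/3,\,1/3]^n}F(y).
\]
\end{theorem}

\begin{proof}
The algorithm only compares values of $F$ at vectors supported on variables that have arrived, so it has all the information it needs.
For every fixed $s$, its identification of indices with variables is a uniformly random bijection.
This bijection is therefore independent of $s$.
Conditioned on the bijection, the output is the final vector of the deferral process, and Lemma~\ref{lem:deferral} applies.
\end{proof}

For a homogeneous polynomial of degree $k$, the guarantee is $3^{-k}$ times the maximum over the hypercube.
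Taking $F=f$ and applying Lemma~\ref{lem:labels} gives our first result on coalition formation.

\begin{corollary}\label{cor:ashg}
For every game, $\DEF$ achieves $\EV[\SW(\pi)]\ge W(G)+\frac1{18}\OPT(G)$.
In particular, it is $\frac1{18}$-competitive under random arrival with known $n$ on games with non-negative total weight.
\end{corollary}

We record two further consequences.

\begin{corollary}
There is a $\frac59$-competitive algorithm for weighted Max-Cut under random vertex arrival with known $n$.
\end{corollary}

\begin{proof}
Let $w$ be the negated edge weights, let $m$ be the total edge weight, and let $m^*\le m$ be the maximum cut weight.
The cut given by $x$ has weight $\frac12(m+f(x))$, so $Q(G)=2m^*-m$.
Hence, $\DEF$ cuts at least $\frac m2+\frac{2m^*-m}{18}=\frac{4m+m^*}9\ge\frac59m^*$ in expectation.
\end{proof}

\begin{theorem}\label{thm:sat}
There is a $\left(\frac34+10^{-9}\right)$-competitive algorithm for weighted Max-SAT when a known number of variables arrive in random order and each reveals all clauses in which it occurs.
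\end{theorem}

The proof of Theorem~\ref{thm:sat} is in Appendix~\ref{app:sat}.

\subsection{Efficient Algorithms for an Unknown Number of Agents}

The aim of this section is the following reduction.
We do not optimize its constant, which is very small.

\begin{theorem}\label{thm:reduction}
There are a constant $c>0$ and a labeling algorithm that, given an $\alpha$-oracle for a game $G$, achieves $\EV[f(x)]\ge c\,Q(G)/\alpha$ under random arrival.
The algorithm knows neither $n$ nor $\alpha$, calls the oracle $O(\log n)$ times, and otherwise runs in polynomial time.
\end{theorem}

There are two obstacles.
First, the identity $K=K_*$ in the proof of Lemma~\ref{lem:deferral} needs an exact maximizer.
With an approximate one, the disclosures may cost more than the greedy steps gain.
Second, the input may end before all agents have been disclosed.
In both cases, we show that the loss can be earned by another procedure, and we randomize over the procedures.

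Each procedure, or \emph{run}, labels the agents at certain positions of the arrival order and ignores all others.
Its \emph{value} is $f$ evaluated at the labels that it has assigned.

\begin{definition}[Noise run]
A \emph{noise run of length $L$} gives independent uniform signs to $L$ agents.
Each of the next $L$ agents $i$ receives the label $\frac12\sgn(h_i(y))$, where $y$ is the current label vector of the run.
We denote its expected final value by $g(L)$.
\end{definition}

The expected value of a noise run is non-negative at all times.
For $P\subseteq N$, write $H_P(z)=\sum_{i\in P}|h_i(z)|$.
The next lemma bounds how much a vector can be tailored to a random set $P$.

\begin{lemma}\label{lem:noise}
Let $Z,P,P',R$ be uniformly random disjoint sets of agents of sizes $2L,L,L,L$.
Then
\[
\EV\Big[\max_{z\in[-1,1]^Z}\big(H_P(z)-H_{P'}(z)-H_R(z)\big)\Big]\le8\,g(L).
\]
\end{lemma}

\begin{proof}
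List $P=\{p_1,\dots,p_L\}$, $P'=\{p_1',\dots,p_L'\}$, and $R=\{q_1,\dots,q_L\}$ in random order, and let $\sigma_1,\dots,\sigma_L$ be independent uniform signs.
Exchanging $p_j$ and $p_j'$ whenever $\sigma_j=-1$ preserves the distribution.
Hence, the left-hand side equals
\[
\EV\max_z\Big(\sum_j\sigma_j\big(|h_{p_j}(z)|-|h_{p_j'}(z)|\big)-H_R(z)\Big)
\le2\,\EV\max_z\Big(\sum_j\sigma_j|h_{p_j}(z)|-\tfrac12H_R(z)\Big).
\]
For continuous functions $\varphi,\psi$ on the cube and a uniform sign $\sigma$, we have
\begin{align*}
\EV\max_z\big(\varphi(z)+\sigma|\psi(z)|\big)
&=\tfrac12\max_{z,z'}\big(\varphi(z)+\varphi(z')+|\psi(z)|-|\psi(z')|\big)\\
&\le\tfrac12\max_{z,z'}\big(\varphi(z)+\varphi(z')+|\psi(z)-\psi(z')|\big)
=\EV\max_z\big(\varphi(z)+\sigma\psi(z)\big).
\end{align*}
Applying this to each $\sigma_j$ in turn bounds the left-hand side of the lemma by $2\nu$, where
\[
\nu=\EV\max_z\Big(\sum_j\sigma_jh_{p_j}(z)-\tfrac12H_R(z)\Big).
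\]

Consider the noise run that gives $p_j$ the sign $\sigma_j$ and then processes $q_1,\dots,q_L$.
Let $y^t$ be its label vector just before $q_t$ arrives.
Its entries on $R$ lie in $[-\frac12,\frac12]$.
Since the weights are symmetric, every $z\in[-1,1]^Z$ satisfies
\[
\sum_j\sigma_jh_{p_j}(z)-\tfrac12H_R(z)\le\sum_{i\in P\cup R}y^t_i\,h_i(z)=\sum_{u\in Z}z_u\,h_u(y^t)\le H_Z(y^t).
\]
Given the signs and the agents processed before $q_t$, both $q_t$ and a random member of $Z$ are uniform among the remaining agents.
Therefore, $\nu\le\EV[H_Z(y^t)]=2L\,\EV|h_{q_t}(y^t)|$.
It follows that $g(L)=\frac12\sum_t\EV|h_{q_t}(y^t)|\ge\nu/4$.
\end{proof}

Next, we adapt the deferral process to a solution from an arbitrary source.
A \emph{guide of length $L$} is a randomized procedure that reads the subgame at a fixed set of positions.
Before any agent arrives, it designates $2L$ of these positions, possibly at random.
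Let $U$ be the set of agents who arrive there.
The guide returns $x\in\{-1,1\}^U$ and assigns no labels.
Its \emph{value} is $\gamma=\EV[f(x)]$, and we require $\gamma\ge0$.

\begin{definition}[Guided run]
A \emph{guided run} uses a guide of length $L$.
In advance, it orders the designated positions uniformly at random and draws $s_1,\dots,s_L$ independently and uniformly from $\{-1,1,*\}$.
Let $u_1,\dots,u_L,p_1,\dots,p_L$ be the resulting list of $U$.
If $s_t\ne*$, then $u_t$ receives the label $s_t/2$ on arrival.
All other agents read by the guide receive the label $0$.

Once the guide has returned $x$, call $t\in[L]$ \emph{agreeing} if $s_t=x_{u_t}$, \emph{deferred} if $s_t=-x_{u_t}$, and \emph{free} if $s_t=*$.
Let $z^0=\sum_{t\text{ agreeing}}\frac{s_t}2e_{u_t}$.
The run then processes the agents $a_1,\dots,a_L$ at $L$ fixed later positions.
When $a_t$ arrives, it sets
\[
z^t=z^{t-1}+\begin{cases}
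0&\text{if $t$ is agreeing,}\\
\frac{s_t}2\,e_{u_t}&\text{if $t$ is deferred,}\\
\sgn(h_{a_t}(z^{t-1}))\,e_{a_t}&\text{if $t$ is free,}
\end{cases}
\]
and gives $a_t$ the label $z^t_{a_t}$.
\end{definition}

The labels actually assigned after $t$ steps form the vector
\[
r^t=z^t+\eta^t,\qquad\text{where}\qquad\eta^t=\sum_{j>t,\ j\text{ deferred}}\tfrac{s_j}2\,e_{u_j}.
\]
The joint distribution of $z^t$ and $\eta^t$ does not depend on which unread positions hold $a_1,\dots,a_t$.
In the next two lemmas, we assume that the game has at least $3L$ positions after those read by the guide.

\begin{lemma}\label{lem:guided}
A guided run with a guide of length $L$ and value $\gamma$ satisfies $\EV[f(z^t)]\ge-\frac43g(L)$ for all $t$, and
\[
\EV[f(r^L)]\ge\frac{\gamma}{216}-2g(L).
\]
\end{lemma}

\begin{proof}
The types of the steps (agreeing, deferred, or free) are independent and uniform.
They are also independent of the arrival order, the guide's coins, and the ordering of $U$.
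We regard the types, in place of the $s_t$, as the underlying random variables.

Fix $t$, and let $\hat z$ be the vector that $z^{t-1}$ would be if $t$ were free.
Then $z^{t-1}=\hat z$ also when $t$ is deferred.
Hence,
\[
\EV[f(z^t)-f(z^{t-1})]\ge\tfrac13\,\EV\big[|h_{a_t}(\hat z)|-\tfrac12|h_{u_t}(\hat z)|\big].
\]
Let $P=\{p_1,\dots,p_L\}$, and let $P'$ and $R$ each consist of the agents at $L$ further positions that the run does not use.
Exchanging $u_t$ with some $p_j$ in the ordering of $U$ changes neither the distribution nor $\hat z$.
The same is true of exchanging $a_t$ with a member of $P'\cup R$ in the arrival order.
The right-hand side therefore equals
\[
\frac1{6L}\,\EV\big[H_{P'}(\hat z)+H_R(\hat z)-H_P(\hat z)\big].
\]
The vector $\hat z$ lies in $[-1,1]^Z$ for $Z=\{u_1,\dots,u_L,a_1,\dots,a_L\}$.
The positions of $Z,P,P',R$ are chosen independently of the arrival order, so these are uniformly random disjoint sets.
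By Lemma~\ref{lem:noise}, each step loses at most $\frac4{3L}g(L)$ in expectation.
Thus, $\EV[f(z^t)]\ge\EV[f(z^0)]-\frac43g(L)$.

The vector $z^0$ is $x/2$ restricted to a random subset of $U$, and
\[
\EV[f(z^0)]=\frac14\cdot\frac19\cdot\frac{L(L-1)}{2L(2L-1)}\,\gamma\ge0.
\]
This proves the first claim.
For $L\ge2$, this expectation is at least $\gamma/216$, and the second claim follows from $r^L=z^L$.
For $L=1$, the value $\gamma$ is at most the average absolute weight, which is $2g(1)$.
Then the second claim follows from the first.
\end{proof}

An interrupted run may have negative expected value.
In that case, reversing its undisclosed labels gives a good solution, which can guide a shorter run.

\begin{lemma}\label{lem:derived}
Let $L$ be even.
From a guide $\Gamma$ of length $L$, one can derive a guide $\Gamma'$ of length $L/2$ that reads $L$ more positions, calls $\Gamma$ once, and otherwise takes polynomial time.
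Its value $\gamma'$ is such that the guided run with $\Gamma$ satisfies
\[
\EV[f(r^t)]\ge-6\gamma'-3g(L)\qquad\text{for all }0\le t\le L.
\]
\end{lemma}

\begin{proof}
The guide $\Gamma'$ simulates a guided run with $\Gamma$, using private coins and taking the next $L$ arrivals as $a_1,\dots,a_L$.
The $2L$ positions of $Z=\{u_1,\dots,u_L,a_1,\dots,a_L\}$ are known in advance, and $\Gamma'$ designates a uniformly random half of them.
Among $0$ and the vectors $z^t-\eta^t$, all of which lie in $[-1,1]^Z$, it selects one that maximizes $f$.
It restricts this vector to the designated half and rounds it.
Each pair in $Z$ survives with probability $\frac{L(L-1)}{2L(2L-1)}\ge\frac16$.
Hence, $\gamma'\ge0$ and $\EV[f(z^t-\eta^t)]\le6\gamma'$ for all $t$.

The vector $\eta^t$ is $-x/2$ restricted to a random subset of $U$, and
\[
\EV[f(\eta^t)]=\frac1{36}\cdot\frac{(L-t)(L-t-1)}{2L(2L-1)}\,\gamma\ge0.
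\]
Since $f$ is a quadratic form, $f(z^t+\eta^t)=2f(z^t)+2f(\eta^t)-f(z^t-\eta^t)$.
Taking expectations and applying Lemma~\ref{lem:guided} gives $\EV[f(r^t)]\ge-\frac83g(L)-6\gamma'$.
\end{proof}

The shorter run can itself be interrupted.
We therefore iterate the construction down to length $1$, where no interruption is possible, and schedule shorter runs earlier.
Set $M=2592=12\cdot216$.

\begin{definition}[Epoch]
Let $L=2^\ell$ and $L_i=L/2^i$ for $0\le i\le\ell$.
An \emph{epoch of scale $L$} consists of $7L$ initial positions, followed by blocks $\ell,\ell-1,\dots,0$ in this order.
Block $i$ consists of $M$ \emph{slots} of $L_i$ consecutive positions each.

The guide $\Gamma_0$ applies the oracle to the first $2L$ agents of the epoch, and $\Gamma_{i+1}$ is derived from $\Gamma_i$ by Lemma~\ref{lem:derived}.
Let $\lambda_i=2^{-i}/8$.
The epoch selects at most one run in advance.
\begin{itemize}
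\item With probability $3\lambda_i$, it performs a noise run of length $L_i$ on its first $2L_i$ agents.
\item With probability $\lambda_i$, it performs a guided run with $\Gamma_i$, whose agents $a_1,\dots,a_{L_i}$ are those of a uniformly random slot of block $i$.
\end{itemize}
All other agents receive the label $0$.
\end{definition}

The probabilities sum to less than $1$.
Every guide reads fewer than $4L$ positions, so at least $3L$ initial positions remain unread.

\begin{lemma}\label{lem:epoch}
An epoch has non-negative expected value, wherever the input ends.
A complete epoch of scale $L$ has expected value at least $\frac{L^2}{864\,n^2}\cdot\frac{Q(G)}{\alpha}$.
\end{lemma}

\begin{proof}
Before its slot begins, a guided run has only assigned independent labels of mean zero, so its expected value is zero.
This settles the case in which the input ends within the initial positions.

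Otherwise, every noise run is complete, and Lemmas~\ref{lem:guided} and~\ref{lem:derived} apply.
Let $\gamma_i$ be the value of $\Gamma_i$.
The noise run of length $L_i$ contributes $3\lambda_ig(L_i)$ to the expectation.
This covers all terms involving $g(L_i)$ in the bounds for the guided run with $\Gamma_i$.
After this cancellation, a slot of block $i$ contributes at least
\[
\frac{\lambda_i}{M}\cdot\frac{\gamma_i}{216}\ \text{ if it is complete,}\qquad
-\frac{6\lambda_i\gamma_{i+1}}M\ \text{ if it is interrupted,}\qquad
0\ \text{ if it has not begun.}
\]
At most one slot is interrupted.
If it lies in block $i$, then $L_i\ge2$, so block $i+1$ exists and is complete.
That block contributes at least $\lambda_{i+1}\gamma_{i+1}/216=6\lambda_i\gamma_{i+1}/M$.
This proves the first claim.

In a complete epoch, block $0$ contributes at least $\gamma_0/1728$.
Restricting an optimal sign vector to the $2L$ random agents given to the oracle shows that
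\[
\gamma_0\ge\frac{2L(2L-1)}{n(n-1)}\cdot\frac{Q(G)}\alpha\ge\frac{2L^2}{n^2}\cdot\frac{Q(G)}\alpha.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Assume $n\ge2$.
The first two agents $i,j$ receive the labels $1$ and $\sgn(w(i,j))$.
We then run epochs of scales $1,2,4,\dots$ in succession.
The labels of the initial pair and of each epoch are multiplied by an independent uniform sign, drawn at its start.
This preserves their values and makes all terms of $f$ between different parts vanish in expectation.
Hence, $\EV[f(x)]$ is the sum of the expected values of the parts, all of which are non-negative.

The initial pair has expected value at least $Q(G)/\binom n2$.
If no epoch is complete, then $n\le M+8$, and this suffices.
Otherwise, let $L$ be the scale of the last complete epoch.
An epoch of scale $L'$ has at most $(2M+7)L'$ positions, so $n\le4(2M+7)L$.
Lemma~\ref{lem:epoch} now gives the guarantee.
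Each epoch calls the oracle at most once and simulates $O(\log n)$ runs.
\end{proof}

We combine the reduction with known oracles.
Exhaustive search is a $1$-oracle.
\citet{CW04} give a randomized polynomial-time $O(\log n)$-oracle.
\citet{AMMN06} give a randomized polynomial-time $O(\log\chi)$-oracle when the graph of non-zero weights is $\chi$-colorable, $\chi\ge2$.
Together with Lemmas~\ref{lem:labels} and~\ref{lem:oracle}, we obtain the following.

\begin{corollary}\label{cor:efficient}
Consider games with non-negative total weight under random arrival with unknown $n$.
\begin{enumerate}
\item There is an algorithm with a constant competitive ratio.
\item A ratio of $\Omega(1/\log n)$ is achievable in polynomial time. So is $\Omega(1/\log\chi)$ if the graph of non-zero weights is $\chi$-colorable.
\item For non-decreasing $\alpha$, every polynomial-time offline $\alpha(n)$-approximation algorithm for these games yields a polynomial-time $\Omega(1/\alpha(n))$-competitive algorithm.
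\end{enumerate}
\end{corollary}

The converse of the last statement is immediate, since an offline algorithm can simulate a random order.

\subsection{Limits of Online Algorithms}

Some constant loss is unavoidable.

\begin{proposition}\label{prop:half}
Under random arrival, no randomized algorithm has a competitive ratio above $\frac12$ on games with non-negative total weight, even if $n$ is known.
\end{proposition}

\begin{proof}
Take a star with $2k$ leaves.
A uniformly random half of its edges have weight $1$, the others have weight $-1$, and all remaining weights are $0$.
Then $W(G)=0$ and $\OPT(G)=2k$.
The partition $\pi$ present when the center arrives is independent of the weights.
For $C\in\pi$, let $X_C$ be the total weight between $C$ and the center.
The edge weights have mean zero and are negatively correlated, so $\EV[X_C^2\mid\pi]\le|C|$.
Hence, the earlier leaves contribute an expected weight of at most $(\EV\sum_CX_C^2)^{1/2}\le\sqrt{2k}$.
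In expectation, $k/2$ leaves with positive weight arrive after the center.
The expected welfare is thus at most $k+2\sqrt{2k}$, and we let $k$ tend to infinity.
\end{proof}

\section{Free Dissolution Model}

Under adversarial arrival, neither non-negative total weight nor randomization helps by more than a constant factor.
Thus, the $\Omega(1/n)$-competitive algorithm of \citet{BR23} is asymptotically optimal also among randomized algorithms.

\begin{theorem}\label{thm:diss}
Let $n$ be divisible by $4$.
Under free dissolution, no randomized algorithm has a competitive ratio above $\frac{12}n$ on games with $n$ agents, weights in $\{-1,0,1\}$, and non-negative total weight.
\end{theorem}

\begin{proof}
Let $N=A\cup B$ with $|A|=|B|=k=n/2$, where the agents in $A$ arrive first.
Give each $a\in A$ an independent uniform sign $s_a$, and fix signs $t_b$ for $b\in B$ with $\sum_bt_b=0$.
For distinct $a,a'\in A$ and distinct $b,b'\in B$, set
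\[
w(a,a')=0,\qquad w(a,b)=s_at_b,\qquad w(b,b')=-t_bt_{b'}.
\]
The total weight is $k/2$.
For a coalition $C$, let $X_C=\sum_{a\in C\cap A}s_a$ and $Y_C=\sum_{b\in C\cap B}t_b$.
Then
\begin{equation}\label{eq:coalition}
\SW(C)=2X_CY_C-Y_C^2+|C\cap B|\le X_C^2+|C\cap B|.
\end{equation}
Grouping all agents by their signs shows that $\OPT(G)\ge k^2/2+k$ for every $s$.

Let $\pi_A$ be the algorithm's partition after the first $k$ arrivals.
It is independent of $s$, because only zero weights have been revealed.
Afterwards, the only possible change among the agents of $A$ is that some coalitions of $\pi_A$ are split into singletons.
Hence, the final partition $\pi$ satisfies
\[
\sum_{C\in\pi}X_C^2\le\sum_{D\in\pi_A}\big(X_D^2+|D|\big).
\]
The right-hand side has expectation $2k$.
By~\eqref{eq:coalition}, $\EV[\SW(\pi)]\le3k$.
For some fixed $s$, the ratio is therefore at most $3k/(k^2/2)=12/n$.
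\end{proof}

\section{Conclusion}

\begin{table}[ht]
\centering
\caption{Competitive ratios of randomized algorithms on games with non-negative total weight. The algorithm in the last row is due to \citet{BR23}.}\label{tab:results}
\medskip
\begin{tabular}{lcc}
\toprule
Model&Achievable&Upper bound\\
\midrule
Random arrival, known $n$&$1/18$&$1/2$\\
Random arrival, unknown $n$&$\Omega(1)$&$1/2$\\
Random arrival, unknown $n$, polynomial time&$\Omega(\text{offline ratio})$&offline ratio\\
Free dissolution&$\Omega(1/n)$&$O(1/n)$\\
\bottomrule
\end{tabular}
\end{table}

Table~\ref{tab:results} summarizes our results.
If the weights have a non-negative sum, deciding online under random arrival costs only a constant factor, with or without a polynomial bound on the running time.
The ability to dissolve coalitions is no substitute for the random order.

Our results have three limitations.
They do not determine the optimal ratio for games of arbitrary total weight, where the term $W(G)$ in Corollary~\ref{cor:ashg} can outweigh the gain.
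The constants are not tight, and we do not know whether the radius $\frac13$ in Theorem~\ref{thm:main} can be increased.
Finally, our algorithms use coins, and we leave open whether the randomness of the arrival order alone suffices.
It would also be interesting to extend Theorem~\ref{thm:reduction} to polynomials of higher degree.

\appendix
\section*{Appendix}

\section{Max-SAT under Random Arrival}\label{app:sat}

Theorem~\ref{thm:main} alone guarantees only $\frac23$ of the weight of the unit clauses that an optimal assignment satisfies.
We therefore treat variables with heavy unit clauses separately and randomize over three algorithms.

\begin{proof}[Proof of Theorem~\ref{thm:sat}]
We may assume that the clauses are distinct and non-empty and that none contains a variable twice.
For the analysis, scale the total weight to $1$.
Identify truth values with signs, and let $x^*$ be an optimal assignment, of weight $1-\epsilon$.
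Set $\delta=10^{-4}$.

Let $d_i$ be the weight of the clauses of length at most $4$ that contain variable $i$, so that $\sum_id_i\le4$.
Call $i$ \emph{forced} if one of its unit clauses has weight above $\delta d_i$.
Its \emph{preferred value} is then the one that satisfies its heavier unit clause, with ties broken in favor of true.
Both notions are independent of the order and can be evaluated when $i$ arrives.
A forced variable is \emph{wrong} if its preferred value differs from $x_i^*$.
Since $x^*$ violates the heavier unit clause of each wrong variable, $\sum_{i\text{ wrong}}d_i\le\epsilon/\delta$.

Call a clause \emph{bad} if $x^*$ violates it, if it has length at most $4$ and contains a wrong variable, or if it is a unit clause on an unforced variable.
The bad clauses have weight
\[
\beta\le\epsilon+\epsilon/\delta+4\delta.
\]
A clause that is not bad is \emph{tight} if it is a unit clause, or if it consists of a literal on a forced variable that is false under $x^*$ and a literal on an unforced variable that is true under $x^*$.
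Let $\rho$ be the weight of the clauses that are neither bad nor tight.
We write $A_j$ for the expected weight satisfied by Algorithm~$j$ below.

\emph{Algorithm 1} is the randomized greedy algorithm of \citet{PSWZ17}.
It works online in any order.
In expectation, it satisfies at least half of the optimal weight plus a quarter of the total weight.
Hence,
\[
A_1\ge\tfrac34(1-\epsilon)+\tfrac\epsilon4.
\]

\emph{Algorithm 2} draws $s$ and identifies arrivals with indices as $\DEF$ does.
A forced variable $i$ receives $\frac34$ times its preferred value as its label if $s_i\ne*$, and the label $0$ otherwise.
On the unforced variables, we execute the deferral process for the multilinear extension of the objective, with the labels of the forced variables substituted.
All labels are rounded on arrival with fresh coins.
This is possible online, because every forced variable with a non-zero label arrives before the seed is computed.

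Condition on the identification and on the $s_i$ of the forced variables, and apply Lemma~\ref{lem:deferral} at the point $x^*/3$.
Then average over the $s_i$ of the forced variables, whose labels are independent with means equal to half their preferred values.
It follows that $A_2$ is at least the expected weight satisfied when, independently, each forced variable takes its preferred value with probability $\frac34$ and each unforced variable agrees with $x^*$ with probability $\frac23$.

This assignment satisfies each tight clause with probability $\frac34$.
Consider a clause that is neither bad nor tight.
If it has length $2$, it fails with probability at most $\max\{\frac19,\frac3{16},\frac29\}$.
If it has length $3$ or $4$, it fails with probability at most $\frac13(\frac34)^2$.
If it is longer, it fails with probability at most $(\frac34)^5$.
All these numbers are below $0.24$.
Hence,
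\[
A_2\ge\tfrac34+\tfrac{\rho}{100}-\beta.
\]

\emph{Algorithm 3} gives each forced variable its preferred value.
It sets each unforced variable so as to satisfy the literal that occurs with greater total weight in clauses of length $2$.
All tight unit clauses are satisfied.
A tight clause of length $2$ fails only if its unforced variable $i$ is set to $-x_i^*$.
In that case, the tight clauses containing $i$ weigh no more than the clauses of length $2$ in which the literal of $i$ is false under $x^*$.
The latter clauses are not tight, and each is counted for at most two variables.
Hence,
\[
A_3\ge1-3(\rho+\beta).
\]

Choosing Algorithms 2 and 3 in the proportion $300:1$ yields an expected weight of at least
\[
\frac{226-303\beta}{301}\ge\frac34+4\cdot10^{-4}-2\cdot10^4\,\epsilon.
\]
We use this mixture with probability $10^{-5}$ and Algorithm 1 otherwise.
The expected weight is at least
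\[
\tfrac34(1-\epsilon)+(1-10^{-5})\tfrac\epsilon4+4\cdot10^{-9}-\tfrac\epsilon5\ \ge\ \left(\tfrac34+10^{-9}\right)(1-\epsilon).\qedhere
\]
\end{proof}

\end{document}
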